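\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Inf}{inf}

\begin{document}

\title[Admissibility of solvable groups under extensions]{Admissibility of solvable groups under extension of number fields}
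\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M/K$ be an extension of number fields and $G$ a $K$-admissible group whose Sylow subgroups are metacyclic, or normal of odd order. Neftin and Vishne proved that Liedahl's condition decides whether $G$ is $M$-admissible, provided that $M/K$ avoids $17$ sensitive local extensions and that $G$ has the Grunwald--Neukirch property over $M$. We remove the first proviso for all groups and the second for solvable groups. We also allow normal $2$-Sylow subgroups, under a condition on the $2$-adic completions whose sharp form we determine for nilpotent groups. For odd $p$ we allow arbitrary $p$-Sylow subgroups, under a condition on inertia degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field. A finite group $G$ is \emph{$K$-admissible} if some Galois extension of $K$ with group $G$ is a maximal subfield of a central $K$-division algebra. The notion is due to Schacher \cite{Sch}, who translated it into a realization problem with conditions on decomposition groups.

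Write $G(p)$ for a $p$-Sylow subgroup of $G$. Every $K$-admissible group satisfies \emph{Liedahl's condition} over $K$: for each prime $p$ dividing $|G|$, either $p$ has at least two prime divisors in $K$, or $G(p)$ is metacyclic with a Liedahl presentation over $K$ (Definition~\ref{def:lied}). The condition is sufficient for solvable groups over $\Q$ (Sonn \cite{Son2}), for metacyclic $p$-groups with $p$ odd (Liedahl \cite{Lid}), and for solvable groups in which every Sylow subgroup has a Liedahl presentation (Neftin \cite{Nef}). Singh \cite{Sin} has recently classified the fields over which all metacyclic $p$-groups are tamely admissible, and the admissible $p$-groups over several families of fields.

Neftin and Vishne \cite{NV} asked when a $K$-admissible group remains admissible over a finite extension $M$. Their main theorem \cite[Theorem 1.8]{NV} says that Liedahl's condition over $M$ is necessary and sufficient under three assumptions:
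\begin{enumerate}
\item every Sylow subgroup of $G$ is normal or metacyclic, and $G(2)$ is metacyclic;
\item no completion of $M/K$ belongs to a list of $17$ \emph{sensitive} extensions of $3$-adic and $5$-adic fields;
\item $G$ has the Grunwald--Neukirch (GN) property over $M$.
\end{enumerate}
The second assumption comes from their treatment of the following problem, and they left open whether it is needed.

\begin{prob}[{\cite[Problem 1.1]{NV}}]\label{prob}
Let $m/k$ be an extension of $p$-adic fields, and suppose $G$ is realizable over $k$. Is some subgroup of $G$ containing a $p$-Sylow subgroup realizable over $m$?
\end{prob}

We first determine the extensions for which the answer is positive.

\begin{thm}\label{thm:local}
Let $m/k$ be an extension of $p$-adic fields, and let $k_1/k$ be its largest unramified subextension of degree prime to $p$.
\begin{enumerate}
\item Problem~\ref{prob} has a positive answer for all groups with a normal $p$-Sylow subgroup, unless $p=2$, $[m:k_1]=2$, and $m$ has more roots of unity of $2$-power order than $k$. In that case it has a negative answer for some such group.
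\item For odd $p$, Problem~\ref{prob} has a positive answer for all finite groups if and only if the inertia degree $f(m/k)$ is prime to $p$.
\end{enumerate}
\end{thm}

Part (1) settles all the sensitive cases, and part (2) answers \cite[Question 4.7]{NV}.

The GN-property fails already for $\Z/8$ over $\Q$. For solvable groups its failure is now known to be explained by the Brauer--Manin obstruction, by Harpaz and Wittenberg \cite{HW} in the supersolvable case and by Demeio \cite{Dem} in general. We construct local realizations on which this obstruction vanishes. Call an extension $m/k$ of $2$-adic fields \emph{exceptional} if
\[
[m:k]\equiv 2 \pmod 4\qquad\text{and}\qquad m\cap k(\mu_{2^\infty})\neq k .
\]
Our main result is the following.

\begin{thm}\label{thm:main}
Let $M/K$ be an extension of number fields, and let $G$ be a $K$-admissible group which is solvable or has the GN-property over $M$. Suppose that each prime $p$ dividing $|G|$ satisfies one of the following:
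\begin{enumerate}
\item[(a)] $G(p)$ is metacyclic;
\item[(b)] $G(p)$ is normal, and if $p=2$ then no completion of $M/K$ is exceptional;
\item[(c)] $p$ is odd, and each prime of $K$ above $p$ has a divisor in $M$ whose inertia degree over $K$ is prime to $p$.
\end{enumerate}
Then $G$ is $M$-admissible if and only if it satisfies Liedahl's condition over $M$.
\end{thm}

Thus for solvable groups the theorem of Neftin and Vishne holds with assumptions (2) and (3) both deleted. If only (a) occurs, the proof makes no use of $K$, and gives the extension of Sonn's theorem to all number fields.

\begin{cor}\label{cor:meta}
A solvable group with metacyclic Sylow subgroups is admissible over a number field $M$ if and only if it satisfies Liedahl's condition over $M$.
\end{cor}

Some restriction at $2$ is unavoidable, as \cite[Example 1.5]{NV} shows. For nilpotent groups we identify the completions that have to be excluded.

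\begin{thm}\label{thm:nil}
\begin{enumerate}
\item Suppose that no completion of $M/K$ is exceptional of degree $2$. Then a $K$-admissible nilpotent group is $M$-admissible if and only if it satisfies Liedahl's condition over $M$.
\item Let $m/k$ be any exceptional extension of degree $2$. There are a quadratic extension $M/K$, all of whose exceptional completions are isomorphic to $m/k$, and a $K$-admissible $2$-group which satisfies Liedahl's condition over $M$ but is not $M$-admissible.
\end{enumerate}
\end{thm}

For extensions such as $\Q_2(\sqrt2)/\Q_2$, Problem~\ref{prob} has a positive answer for $2$-groups, and the obstruction in part (2) is a global one.

We do not remove the GN-property for non-solvable groups. We also do not decide whether every exceptional extension of degree greater than $2$ must be excluded in (b). The preprint \cite{Dem} is needed only for groups that are solvable but not supersolvable, and Theorems~\ref{thm:local} and~\ref{thm:nil} are independent of it.

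Section~\ref{sec:pre} collects the background. Section~\ref{sec:lift} contains the main tool, which solves local embedding problems while prescribing the induced map on $H^2$. It takes the place of the Jannsen--Wingberg presentation used in \cite{NV}. Lifting along a chief series while following a fundamental class is an idea used for $3$-manifold groups by Sawin and Wood \cite{SW}. Related results on quotients of Demushkin groups are due to Sonn \cite{Son1} and, with operators, to Wingberg \cite{Win}. Section~\ref{sec:local} treats local fields and Section~\ref{sec:global} number fields.

\section{Preliminaries}\label{sec:pre}

\subsection{Admissibility}
The absolute Galois group of a field $F$ is denoted $G_F$, and homomorphisms are continuous. For $\phi\colon G_K\to G$ and a place $v$ of $K$, let $\phi_v$ be the restriction to $G_{K_v}$. A homomorphism to $G$ is \emph{$p$-full} if its image contains a $p$-Sylow subgroup.

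\begin{thm}[Schacher \cite{Sch}]\label{thm:sch}
A group $G$ is $K$-admissible if and only if there is a homomorphism $\phi\colon G_K\to G$ such that, for each $p$ dividing $|G|$, at least two of the $\phi_v$ are $p$-full.
\end{thm}

Such a $\phi$ is automatically surjective.

\begin{defn}\label{def:lied}
A \emph{Liedahl presentation} over $K$ of a $p$-group is a presentation $\langle x,y\mid x^j=y^i,\ y^n=1,\ x^{-1}yx=y^t\rangle$ for which the automorphism $\zeta\mapsto\zeta^t$ of $\Q(\mu_n)$ fixes $K\cap\Q(\mu_n)$.
\end{defn}

\begin{lem}[Liedahl \cite{Lid}; see {\cite[\S2.2]{NV}}, \cite{Nef}]\label{lem:lied}
If there is a $p$-full homomorphism $G_{K_v}\to G$ with $v\nmid p$, then $G(p)$ has a Liedahl presentation over $K$. A $p$-group with such a presentation is realizable over $K_v$ for infinitely many $v$.
\end{lem}

These two results imply the necessity of Liedahl's condition.

\subsection{The Grunwald problem}
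A group $G$ has the \emph{GN-property} over $K$ if, given finitely many places $v$ and subgroups $G^v\le G$ realizable over $K_v$, some $G$-extension of $K$ has decomposition groups isomorphic to $G^v$ at these places. Embed $G$ in some $\SL_N$ and put $X=\SL_{N,K}/G$.

\begin{thm}[{\cite[Th\'eor\`eme B]{HW}} for supersolvable $G$; {\cite[Theorem 1.1]{Dem}}]\label{thm:BM}
If $G$ is solvable, then $X(K)$ is dense in the set of points of $\prod_vX(K_v)$ orthogonal to the unramified Brauer group of $X$.
\end{thm}

For a field $F\supseteq K$, the fibre of $\SL_N\to X$ over $x\in X(F)$ defines a homomorphism $\psi\colon G_F\to G$ up to conjugacy. Every $\psi$ arises in this way, and for local $F$ its conjugacy class is locally constant in $x$. By \cite[\S3]{LA}, the $p$-primary part of $\Br X$ is $H^2(G\times G_K,\mu_{p^\infty})$, and evaluation at $x$ is pullback along the map $G_F\to G\times G_K$ defined by $\psi$. An unramified class evaluates to zero on $X(K_v)$ for almost all $v$.

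\subsection{Galois groups of local fields}
We refer to \cite[Chapter VII]{NSW} for the following facts. Let $k$ have degree $n$ over $\Q_p$ and residue field $\F_q$. The group $\Gal(k_\tr/k)$ of the maximal tame extension has generators $\sigma,\tau$ and the single relation $\sigma\tau\sigma^{-1}=\tau^q$. Its $p$-cohomological dimension is $1$.

For a finite $\F_p[G_k]$-module $V$ put $V'=\Hom(V,\mu_{p^\infty})$, and write $h^j=\dim_{\F_p}H^j$. The groups $H^j(k,V)$ and $H^{2-j}(k,V')$ are dual under the cup product, and
\begin{equation}\label{eq:euler}
h^1(k,V)=n\dim V+h^0(k,V)+h^0(k,V').
\end{equation}
In particular the maximal pro-$p$ quotient $G_k(p)$ has rank $n+1$ or $n+2$.

If $p=2$, then $G_k(2)$ has rank $n+2$, its abelianization is $\mu_{2^\infty}(k)\times\Z_2^{n+1}$, and $H^2(G_k(2),\F_2)=H^2(k,\F_2)=\F_2$. We have $x\cup x=x\cup(-1)$ for $x\in H^1(k,\F_2)$, and $(-1)\cup(-1)=0$ exactly when $n$ is even.

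\subsection{The class of a local homomorphism}\label{ss:class}
Fix $p$ and put $\mu=\Q_p/\Z_p$. An \emph{oriented group} is a profinite group $Q$ with a character $\chi\colon Q\to\Z_p^\times$, through which it acts on $\mu$. A homomorphism is \emph{oriented} if it respects these characters. We orient $G_F$ by the cyclotomic character $\chi_F$, whose image is denoted $U_F$, and we identify $\mu$ with $\mu_{p^\infty}$.

If $F$ is a local field of characteristic $0$, the \emph{class} of an oriented homomorphism $\psi\colon G_F\to Q$ is
\[
[\psi]\colon H^2(Q,\mu)\to\Q/\Z,\qquad \alpha\mapsto\inv_F(\psi^*\alpha).
\]
Restricting $\psi$ to an extension of degree $r$ multiplies the class by $r$. Changing the identification of $\mu$ with $\mu_{p^\infty}$ multiplies it by a unit of $\Z_p$.

For a finite group $G$ and an open subgroup $U\le\Z_p^\times$, orient $G\times U$ by the projection. Let $H^2_0(G\times U,\mu)$ be the group of classes which vanish on $1\times U$; it is killed by $|G|$. Given $\psi\colon G_F\to G$ and $U\supseteq U_F$, put $\hat\psi=(\psi,\chi_F)$, and let $c(\psi)$ be the restriction of $[\hat\psi]$ to $H^2_0(G\times U,\mu)$. We call $\psi$ \emph{null} if $c(\psi)=0$ for $U=U_F$. This persists when $U$ or $G$ is enlarged, and the trivial homomorphism is null.

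We will use repeatedly that
\begin{equation}\label{eq:van}
H^j(Z,\mu)=0\quad(j>0)\qquad\text{if $Z\cong\Z_p$ acts nontrivially on $\mu$.}
\end{equation}
For $p=2$, let $\eps\in H^1(Q,\F_2)$ denote $\chi$ modulo $4$.

\begin{lem}\label{lem:base}
Let $p=2$ and let $T$ have odd order. Then $H^2(T\times U,\mu)$ is generated by $\eps\cup\eps$, and is zero if $-1\notin U$. Hence, if $[k:\Q_2]$ is even, every oriented homomorphism $G_k\to T\times U$ has class $0$.
\end{lem}

\begin{proof}
The factor $T$ can be ignored. If $-1\notin U$ then $U\cong\Z_2$. Otherwise $U=\{\pm1\}\times U^+$ with $U^+=U\cap(1+4\Z_2)$. By \eqref{eq:van} the group is then $H^2(\{\pm1\},\mu^{U^+})$, which has order $2$ and is generated by $\eps\cup\eps$. Finally, $\eps$ pulls back to $(-1)\in H^1(k,\F_2)$.
\end{proof}

\section{Embedding problems with a prescribed class}\label{sec:lift}

Let $Q$ be a topologically finitely generated oriented group and $\lambda\colon H^2(Q,\mu)\to\Q/\Z$ a homomorphism. For a finite $\F_p[Q]$-module $V$ put $V'=\Hom(V,\mu)$. Let $L(Q,V)$ be the left kernel of the pairing $\lambda(x\cup y)$ between $H^1(Q,V)$ and $H^1(Q,V')$, and set
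\[
\rho(Q,V)=|L(Q,V)|\cdot|H^1(Q,V')|.
\]
There are two evident bounds. First, $\rho(Q,V)\le|H^1(Q,V)|\,|H^1(Q,V')|$. Second, if the two groups embed, compatibly with the pairing, into a dual pair of groups of order $h$, then $\rho(Q,V)\le h$.

\begin{prop}\label{prop:lift}
Let $m$ be a field of degree $d$ over $\Q_p$, let $N\subseteq\ker\chi$ be a finite normal $p$-subgroup of $Q$, and let $\psi_0\colon G_m\to Q/N$ be an oriented epimorphism with $[\psi_0]=\lambda\circ\Inf$. Assume one of the following.
\begin{enumerate}
\item[(I)] $N$ lies in the Frattini subgroup $\Phi(S)$ of a normal pro-$p$ subgroup $S$ of $Q$.
\item[(II)] Every chief factor $V$ of $Q$ inside $N$ satisfies:
\begin{enumerate}
\item[(a)] $\rho(Q,V)\le|H^1(m,V)|$;
\item[(b)] if there is a nonzero $Q$-equivariant alternating pairing $V\times V\to\mu$, then $|H^1(Q,V)|\le|V|^n$ for an integer $n\ge1$ such that either $d\ge3n$, or else $d\ge 2n$, $p=2$ and $Q$ has a normal pro-$2$ subgroup of finite odd index.
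\end{enumerate}
\end{enumerate}
Then $\psi_0$ lifts to an epimorphism $\psi\colon G_m\to Q$ with $[\psi]=\lambda$.
\end{prop}

Note that $N$ acts trivially on these chief factors, so they are $G_m$-modules via $\psi_0$.

\begin{proof}
The hypotheses pass to any quotient $Q_1$ of $Q$ by a normal subgroup contained in $N$. For (a), this holds because inflation is injective on $H^1$, and $L(Q_1,V)$ modulo its intersection with $L(Q,V)$ embeds in the dual of $H^1(Q,V')/H^1(Q_1,V')$.

By induction we may therefore assume that $N=V$ is a minimal normal subgroup. Put $\bar Q=Q/V$ and $h=|H^1(m,V)|$. Let $B$ be the group of equivariant alternating pairings $V\times V\to\mu$, and let $e=|\End_Q(V)|$. If $Q\to\bar Q$ splits, inflation-restriction gives
\begin{equation}\label{eq:split}
|H^1(Q,V)|=e\,|H^1(\bar Q,V)|.
\end{equation}

\emph{Step 1: existence of a lift.} Let $\xi\in H^2(\bar Q,V)$ be the class of the extension $Q$. Since $\psi_0$ is onto, $H^2(m,V)$ is dual to $\Hom_Q(V,\mu)$. For $f$ in the latter group we have $\inv(f_*\psi_0^*\xi)=\lambda(\Inf f_*\xi)=0$, because $\Inf\xi=0$. So $\psi_0^*\xi=0$, and there is a lift $\psi_1$.

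Up to conjugation by $V$, the lifts are the maps $z\psi_1$ with $z\in H^1(m,V)$. Call $z$ \emph{good} if $[z\psi_1]=\lambda$. By minimality of $V$, a lift which is not onto has the form $s\circ\psi_0$ for a homomorphic section $s\colon\bar Q\to Q$. So all lifts are onto in the nonsplit case, and exactly $|H^1(\bar Q,V)|$ values of $z$ give non-surjective lifts in the split case.

\emph{Step 2: variation of the class.} Represent $\alpha\in H^2(Q,\mu)$ by an extension $E$ of $Q$ by $\mu$, and let $\tilde V\le E$ be the preimage of $V$. Then $\mu$ is central in $\tilde V$, and $Q$ acts on $\tilde V$ by conjugation. Commutators define a pairing $b_\alpha\in B$, which determines $\alpha|_V$ since $\mu$ is divisible.

Put $\kappa_\alpha(z)=[z\psi_1](\alpha)-[\psi_1](\alpha)$. Choose continuous set-theoretic lifts $s_1\colon G_m\to E$ of $\psi_1$ and $\tilde z\colon G_m\to\tilde V$ of a cocycle $z$. Comparing the factor sets of $s_1$ and $\tilde zs_1$ shows that $\kappa_\alpha(z)$ is the invariant of the $2$-cocycle
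\[
(g,g')\longmapsto\tilde z(g)\cdot{}^{g}\tilde z(g')\cdot\tilde z(gg')^{-1}.
\]
Using $\tilde z\tilde z'$ as a lift of $z+z'$, we obtain the formula of Zarhin \cite{Zar}:
\begin{equation}\label{eq:quad}
\kappa_\alpha(z+z')-\kappa_\alpha(z)-\kappa_\alpha(z')=\pm\inv(z\cup_{b_\alpha}z').
\end{equation}

If $b_\alpha=0$, then $\tilde V$ is an extension of $\bar Q$-modules which splits as a group. It has a class $\delta_\alpha\in H^1(\bar Q,V')$, and $\kappa_\alpha$ is its connecting map:
\begin{equation}\label{eq:lin}
\kappa_\alpha(z)=\pm\inv(z\cup\psi_0^*\delta_\alpha).
\end{equation}
If also $\delta_\alpha=0$, then $\mu$ has a complement in $\tilde V$ that is normal in $E$, so $\alpha$ is inflated from $\bar Q$.

\emph{Step 3: counting.} Let $\A=H^2(Q,\mu)/\Inf H^2(\bar Q,\mu)$. The Hochschild--Serre sequence gives $|\A|\le|H^1(\bar Q,V')|\,|B|$. Each $[z\psi_1]-\lambda$ is a character of $\A$, so the number of good $z$ is
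\[
\nu=\frac1{|\A|}\sum_{\alpha\in\A}\ \sum_{z}\exp\bigl(2\pi i\,([z\psi_1]-\lambda)(\alpha)\bigr).
\]
The inner sum is $h$ for $\alpha=0$. If $\alpha\ne0$ and $b_\alpha=0$, it vanishes by \eqref{eq:lin} and duality, since $\psi_0^*$ is injective on $H^1$. If $b_\alpha\neq0$, then $b_\alpha$ identifies the simple module $V$ with $V'$. The pairing in \eqref{eq:quad} is then perfect, so the inner sum is a Gauss sum of absolute value $\sqrt h$. Therefore
\begin{equation}\label{eq:count}
\nu>\sqrt h\,\bigl(\sqrt h/|\A|-1\bigr),\qquad\text{and}\qquad \nu=h/|\A|\ \text{ if every $b_\alpha$ is $0$.}
\end{equation}

\emph{Step 4: the case $V\subseteq\Phi(S)$.} Here the extension is nonsplit, and $V$ is central in $S$. Given $\alpha$ and $v\in V$, choose a lift $\tilde v\in E$ with $\tilde v^p=1$. The map $g\mapsto\tilde g\tilde v\tilde g^{-1}\tilde v^{-1}$ is a crossed homomorphism from $S$ to the $p$-torsion of $\mu$, on which $S$ acts trivially. It is thus a homomorphism, and it kills $\Phi(S)\supseteq V$. So every $b_\alpha$ is $0$, and $\nu>0$. This proves case (I). From now on assume (II).

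\emph{Step 5: the case $B=0$.} Again $\nu>0$, so we are done unless no good lift is onto. In that event the extension splits, and we may take $\psi_1=s\circ\psi_0$ with $[\psi_1]=\lambda$.

Let $Y=\psi_0^*H^1(\bar Q,V')=\psi_1^*H^1(Q,V')$. By \eqref{eq:lin} every $z\in Y^\perp$ is good, so $z\psi_1$ is not onto, and hence $z\in\psi_0^*H^1(\bar Q,V)$. The map $\psi_1^*\colon H^1(Q,V)\to H^1(m,V)$ has image $\psi_0^*H^1(\bar Q,V)\supseteq Y^\perp$, and its kernel is nonzero by \eqref{eq:split}. The preimage of $Y^\perp$ is $L(Q,V)$. Thus $\rho(Q,V)>|Y^\perp|\,|Y|=h$, contrary to (a).

\emph{Step 6: the case $B\ne0$.} Now $V\cong V'$ and $\dim V\ge2$, so $h=|V|^d$ by \eqref{eq:euler}. We have $|B|\le|\Hom_Q(V,V')|=e$. Also $|B|\le|V|^{1/2}$ by the Chevalley--Warning theorem, because the Pfaffian is a form of degree $\frac12\dim V$ on $B$ without nontrivial zeros.

Suppose $d\ge3n$. In the nonsplit case $|\A|\le|V|^{n+1/2}\le\sqrt h$, so $\nu>0$ and we are done. In the split case \eqref{eq:split} gives $|\A|\le|V|^n|B|/e\le|V|^n\le\sqrt h/2$.

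Suppose instead that $d\ge2n$, $p=2$, and $S$ is a normal pro-$2$ subgroup of finite odd index. By Step 4 we may assume $V\cap\Phi(S)=1$. Then the extension splits, by the theorems of Maschke and Schur--Zassenhaus. Write a nonzero $b\in B$ as $\beta+\beta^t$ with $\beta$ bilinear, and average $\beta$ over $Q/S$. The result is equivariant and not alternating, so $|B|\le e/2$. Hence $|\A|\le|V|^n|B|/e\le\sqrt h/2$ here too.

In both split cases \eqref{eq:count} gives $\nu>\sqrt h\ge|V|^n>|H^1(\bar Q,V)|$. By Step 1, some good lift is onto.
\end{proof}

\section{Realizability under extension of local fields}\label{sec:local}

\subsection{Null epimorphisms}

\begin{lem}\label{lem:null}
Let $m$ have degree $d$ over $\Q_p$. Let $P$ be a normal $p$-subgroup of a finite group $H$, and let $\theta\colon G_m\to T=H/P$ be a tamely ramified epimorphism. If $p=2$, assume that $|T|$ is odd and $d$ is even. Then there is a null epimorphism $G_m\to H$ in each of the following cases:
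\begin{enumerate}
\item $H$ is realizable over a field $k$ of degree $n$ over $\Q_p$, where $d=rn$, $r\ge3$ and $p\mid r$;
\item $H=P$ is generated by two elements.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q_0\le T\times U_m$ be the image of $\hat\theta$, and regard $\hat\theta$ as an epimorphism $\psi_0$ onto $Q_0$. We claim that $[\psi_0]=0$ and $h^1(Q_0,\F_p)\le2$. For $p=2$ we have $Q_0=T\times U_m$, and Lemma~\ref{lem:base} applies. For odd $p$, the map $\psi_0$ factors through $\Gamma=\Gal(m_\tr(\mu_{p^\infty})/m)$. This is an extension of $\Gal(m_\tr/m)$ by a copy $Z_0$ of $\Z_p$ acting nontrivially on $\mu$. Hence $h^1(\Gamma,\F_p)\le2$, and $H^2(\Gamma,\mu)=H^2(\Gal(m_\tr/m),\mu^{Z_0})=0$ by \eqref{eq:van}.

Let $Q$ be minimal among the closed subgroups of $H\times_TQ_0\le H\times U_m$ which map onto both $H$ and $Q_0$. It exists because these subgroups have index at most $|P|$. The kernel $N$ of $Q\to Q_0$ is a finite $p$-group in $\ker\chi$, and the kernel $Z$ of $Q\to H$ is central. It suffices to verify (II) of Proposition~\ref{prop:lift} with $\lambda=0$.

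A character $Q\to\F_p$ factors through $H$ or through $Q_0$, since otherwise its kernel would contradict minimality. A vector space is not the union of two proper subspaces, so
\begin{equation}\label{eq:triv}
h^1(Q,\F_p)\le\max\{h^1(H,\F_p),2\}.
\end{equation}
For a nontrivial simple module $W$, the group $H^1(Q,W)$ vanishes if the central subgroup $Z$ acts nontrivially. Otherwise it equals $H^1(H,W)$, since $\Hom(Z,W^Q)=0$.

In case (2) every chief factor is $V=\F_p$, so (b) is vacuous. If $\mu_p\not\subseteq m$, then $Z$ acts nontrivially on $V'$, and $h^1(Q,V)+h^1(Q,V')\le2\le d+1$. If $\mu_p\subseteq m$, then $d$ is even, and the sum is at most $4\le d+2$. This gives (a).

In case (1) fix an epimorphism $G_k\to H$. For a simple $Q$-module $W$, put $\delta(W)=1$ if $W$ is an $H$-module isomorphic to $\mu_p$ over $G_k$, and $\delta(W)=0$ otherwise. The preceding remarks and \eqref{eq:euler} give
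\[
h^1(Q,W)\le n\dim W+h^0(Q,W)+\delta(W).
\]
This proves (b), since a module with a nonzero alternating pairing has dimension at least $2$. Applying \eqref{eq:euler} over $m$, we see that (a) holds as soon as
\[
\delta(V)+\delta(V')\le(r-2)\,n\dim V .
\]
The latter inequality can fail only if $r=p=3$, $n=1$, and $V\cong V'$ has order $3$. But then $G_m$ acts trivially on $\mu_3\cong V\otimes V'$, which is impossible as $[m:\Q_3]=3$.
\end{proof}

\begin{cor}\label{cor:null}
Let $m/k$ be an extension of $p$-adic fields of degree divisible by $p$, let $k_1$ be as in Theorem~\ref{thm:local}, and let $\phi\colon G_k\to G$ be $p$-full. There is a null $p$-full homomorphism $G_m\to G$ in each of the following cases:
\begin{enumerate}
\item[(i)] $G(p)$ is normal and $[m:k_1]\ne2$;
\item[(ii)] $p$ is odd and $p\nmid f(m/k)$;
\item[(iii)] $G$ is a $p$-group and $[m:k]\neq2$.
\end{enumerate}
\end{cor}

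\begin{proof}
Case (iii) is Lemma~\ref{lem:null}(1) with $T=1$. In the other cases, $H=\phi(G_{k_1})$ contains a $p$-Sylow subgroup of $G$. Let $P$ be the largest normal $p$-subgroup of $H$. It contains the image of wild inertia, so $T=H/P$ is generated by elements with $\sigma\tau\sigma^{-1}=\tau^q$, where $\F_q$ is the residue field of $k_1$.

The degree $f=f(m/k_1)$ is a power of $p$. In case (i) the order of $T$ is prime to $p$, and in case (ii) we have $f=1$. Either way $\sigma^f$ and $\tau$ generate $T$, and they satisfy the relation of $\Gal(m_\tr/m)$. Now apply Lemma~\ref{lem:null}(1) to $m/k_1$.
\end{proof}

\subsection{The case $p=2$}
Throughout this subsection $m/k$ is an extension of $2$-adic fields and $n=[k:\Q_2]$.

\begin{lem}\label{lem:unit}
Assume $m\cap k(\mu_{2^\infty})=k$, and let $G$ have a normal $2$-Sylow subgroup. For every $\phi\colon G_k\to G$ and $u\in\Z_2^\times$ there is $\psi\colon G_m\to G$ with $c(\psi)=u\,c(\phi)$, which is $2$-full if $\phi$ is.
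\end{lem}

\begin{proof}
Put $U=U_k=U_m$. We may replace $G$ by the image of $\phi$. We may also replace $k$ by an intermediate field of odd degree, as this only changes $u$. Let $P=G(2)$ and $T=G/P$, and let $l/k$ be the $T$-extension defined by $\phi$. Passing to $m$ if $[m:k]$ is odd and to $m\cap l$ otherwise, we may assume that $\phi$ is onto, and that either $m=k$, or $[m:k]$ is even and $G_m$ maps onto $T$. Regard $\hat\phi$ as an epimorphism onto its image $Q_k\le G\times U$.

Suppose $m=k$. Let $S$ be the $2$-Sylow subgroup of $Q_k$, and let $N=\Phi(S)\cap\ker\chi$. The group $S/N$ embeds in $S/\Phi(S)\times U$. The kernel $W$ of $\chi$ on $S/N$ is elementary abelian and meets the Frattini subgroup trivially, so $S/N\cong W\times U$.

We claim that $H^2(W\times U,\mu)$ is killed by $2$. If $U$ contains some $t\equiv3\pmod4$, this holds because the central element $t$ acts trivially on cohomology. Otherwise the group is $H^2(W,\mu^U)$ by \eqref{eq:van}, and the claim is clear. Hence $H^2(Q_k/N,\mu)$ is killed by $2$, and $\psi_0=\hat\phi\bmod N$ satisfies $[\psi_0]=u[\psi_0]$. Apply Proposition~\ref{prop:lift}(I) with $\lambda=u[\hat\phi]$.

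Now suppose $[m:k]$ is even. The map $\psi_0\colon G_m\to T\times U$ induced by $\hat\phi$ is onto, and has class $0$ by Lemma~\ref{lem:base}. If $n$ is even, put $Q=Q_k$ and $\lambda=u[\hat\phi]$. If $n$ is odd, so that $U=\Z_2^\times$, put
\[
Q=Q_k\times G_\R,\qquad\lambda=u[\hat\phi]+[\iota].
\]
Here $Q$ is oriented by the product of the two characters, and $\iota$ is the inclusion of $G_\R$. In both cases $\lambda(\eps\cup\eps)=0$, so $\lambda$ vanishes on $H^2(T\times U,\mu)$. The projection to $G$ and the character $\chi$ define a map $Q\to G\times U$. The kernel $N$ of $Q\to T\times U$ is a finite $2$-group.

We check (II). If $n$ is even or $V$ is nontrivial, then $H^1(Q,V)$ and $H^1(Q,V')$ embed in the cohomology of $k$, where $\lambda$ gives $u$ times the duality pairing. Thus $\rho(Q,V)\le|H^1(k,V)|\le|H^1(m,V)|$. Condition (b) holds in its second form, by \eqref{eq:euler}. If $n$ is odd and $V=\F_2$, then $H^1(Q,\F_2)$ embeds isometrically in the nondegenerate space $H^1(k,\F_2)\perp H^1(\R,\F_2)$, whose dimension is $n+3\le2n+2$. This gives (a).

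We obtain an epimorphism $G_m\to Q$ of class $\lambda$; let $\psi$ be its composite with $Q\to G$. Since $G_\R$ maps into $1\times U$, we have $c(\psi)=u\,c(\phi)$.
\end{proof}

It remains to treat the quadratic subextensions of $k(\mu_{2^\infty})$. Either such an extension $m$ does not contain $\sqrt{-1}$, or it has more roots of unity of $2$-power order than $k$.

\begin{lem}\label{lem:real}
Let $m\subseteq k(\mu_{2^\infty})$ be quadratic over $k$, with $\sqrt{-1}\notin m$. If $G$ has a normal $2$-Sylow subgroup $P$ and is realizable over $k$, then it is realizable over $m$.
\end{lem}

\begin{proof}
Let $\phi\colon G_k\to G$ be onto, and put $T=G/P$. Choose $t\in U_m$ with $t\equiv3\pmod4$, taking $t=-1$ if possible. Since $U_k^2$ has index $2$ in $U_m$, the group $U_m$ is generated by $U_k^2$ and $t$.

Let $C\le G\times U_m$ be the closed subgroup generated by $(1,t)$, and let $Q$ be the product of $C$ with the image of $(\phi,\chi_k^2)$. Then $Q$ maps onto $G$ and onto $T\times U_m$, and $Q/C$ is a quotient of $G_k$.

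We have $\mu^C=\F_2$ and $H^1(C,\mu)=0$, so inflation embeds $H^2(Q/C,\F_2)$ in $H^2(Q,\mu)$. Define $\lambda$ on this subgroup by pullback to $G_k$ followed by $\inv_k$. Extend it so that $\lambda(\eps\cup\eps)=0$. This is possible because $\eps\cup\eps$ restricts nontrivially to $C$ when $t=-1$, and is zero otherwise. By Lemma~\ref{lem:base}, $\lambda$ is compatible with the epimorphism $\psi_0\colon G_m\to T\times U_m$ induced by $\phi$.

For nontrivial $V$ we have $H^1(Q,V)=H^1(Q/C,V)$, and (II) holds as in Lemma~\ref{lem:unit}. For $V=\F_2$ we have $H^1(Q,\F_2)=H^1(Q/C,\F_2)\oplus\F_2\eps$. Moreover $x\cup x=x\cup\eps$ in $H^2(Q,\mu)$, since the difference is the Bockstein of $x$ for the $4$-torsion of $\mu$.

Choose a nondegenerate symmetric space $Y$ over $\F_2$ and $0\neq y\in Y$ with $y\cdot y=(-1)\cup(-1)\in H^2(k,\F_2)$. We can take $\dim Y=1$ for odd $n$ and $\dim Y=2$ for even $n$. Sending $\eps$ to $(-1)+y$ embeds $H^1(Q,\F_2)$ isometrically in $H^1(k,\F_2)\perp Y$, which has dimension at most $2n+2$. So Proposition~\ref{prop:lift} gives an epimorphism $G_m\to Q$.
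\end{proof}

The next lemma generalizes \cite[Example 1.4]{NV}, from which we borrow the isotropy argument.

\begin{lem}\label{lem:neg}
If $[m:k]=2$ and $m$ has more roots of unity of $2$-power order than $k$, then some $2$-group is realizable over $k$ but not over $m$.
\end{lem}

\begin{proof}
Otherwise there is an epimorphism $\pi\colon G_m(2)\to G_k(2)$, by compactness, since $G_m(2)$ is finitely generated. The subspace $\pi^*H^1(k,\F_2)$ has dimension $n+2$ in a nondegenerate space of dimension $2n+2$. It is therefore not totally isotropic, and $\pi^*$ is injective on $H^2(G_k(2),\F_2)$.

Let $2^s=|\mu_{2^\infty}(k)|$. From the abelianizations we see that some character $G_k(2)\to\Z/2^s$ does not lift to $\Z/2^{s+1}$, while every such character of $G_m(2)$ does. So $\pi^*$ kills a nonzero obstruction class, a contradiction.
\end{proof}

\subsection{Extensions of local fields}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
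We begin with the positive assertions. If $p\nmid[m:k]$, restriction to $G_m$ preserves $p$-fullness. If $p\mid[m:k]$, Corollary~\ref{cor:null} applies unless $p=2$ and $[m:k_1]=2$. In that case restrict to $G_{k_1}$ and use Lemma~\ref{lem:unit} or Lemma~\ref{lem:real}.

The counterexamples are modelled on \cite[Example 4.11]{NV}. Let $n=[k:\Q_p]$ and $f=f(m/k)$, and let $\F_q$ be the residue field of $k$. For an odd integer $j\ge3$, Zsigmondy's theorem gives a prime $\ell>2j$ modulo which $q$ has order $j$. There is then a tame extension $l/k$ with group $T=C_\ell\rtimes C_j$, the action being faithful, and with inertia group $C_\ell$.

Suppose a subgroup $T'\supsetneq C_\ell$ of $T$ is realized over $m$. It has no nontrivial normal $p$-subgroup, so the realization is tame. The inertia group is cyclic and contains the commutator subgroup $C_\ell$, so it equals $C_\ell$. Consequently
\begin{equation}\label{eq:order}
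[T':C_\ell]\text{ is the order of $q^f$ modulo $\ell$.}
\end{equation}

Let $L/k$ be a finite Galois extension such that $L/l$ is a $p$-extension containing the maximal elementary abelian one. Put $G=\Gal(L/k)$ and $P=\Gal(L/l)$. The rank of $P$ exceeds $n\ell j$. Suppose that $H\le G$ contains a $p$-Sylow subgroup and is realizable over $m$, and put $T'=H/P$. Then $P$ is realizable over an extension of $m$ of degree $|T'|$, so
\begin{equation}\label{eq:rank}
\operatorname{rank}P\le n[m:k]\,|T'|+2 .
\end{equation}

For (2), assume $p\mid f$, and let $j>[m:k]+2$ be a power of $p$. Then either $T'=T$ or $|T'|=j$. The first contradicts \eqref{eq:order}, and the second contradicts \eqref{eq:rank}.

For (1), consider the excluded case. By Lemma~\ref{lem:neg} there is a Galois $2$-extension $L_1/k_1$ whose group is not realizable over $m$. If $k_1=k$ we are done. Otherwise take $j=[k_1:k]$, and choose $L$ to contain $L_1$. The $2$-Sylow subgroup $P$ of $G$ is normal, and has rank $n\ell j+2$.

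If $T'\supseteq C_\ell$, then $T'=C_\ell$ by \eqref{eq:order}, as $j\mid f$. So $H=\Gal(L/k_1)$ maps onto $\Gal(L_1/k_1)$, which is impossible. Otherwise $|T'|\le j$, and \eqref{eq:rank} gives $\ell\le2j$, again impossible.
\end{proof}

\section{Extensions of number fields}\label{sec:global}

\subsection{A criterion for admissibility}
Let $\alpha\in H^2_0(G\times U,\mu)$ correspond to an extension $E$. A \emph{tame triple} $(x,y,q)$ consists of $x\in G$, an element $y\in G$ of $p$-power order, and $q\in U$, with $xyx^{-1}=y^q$. For lifts $\tilde x,\tilde y\in E$ of $(x,q)$ and $(y,1)$, put
\[
t_\alpha(x,y,q)=\tilde x\tilde y\tilde x^{-1}\tilde y^{-q}\in\mu .
\]
This is independent of the lifts, because $\tilde x$ acts on $\mu$ by $q$ and $\tilde y$ acts trivially. Let $\B_p(G,U)$ be the group of those $\alpha$ for which $t_\alpha$ is trivial on all tame triples.

The following lemma is a form, for one prime at a time, of results of Lucchini Arteche \cite[\S\S5--6]{LA}. We include a proof.

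\begin{lem}\label{lem:brauer}
\begin{enumerate}
\item Let $F$ be a local field of characteristic $0$ which is not $p$-adic, with $U_F\subseteq U$. For every $\psi\colon G_F\to G$, the class $c(\psi)$ vanishes on $\B_p(G,U)$.
\item Every $p$-primary unramified Brauer class on $X=\SL_{N,K}/G$ which vanishes at the base point is inflated from $\B_p(G,U_K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ have residue field $\F_q$ with $p\nmid q$. Let $\psi$ be tame, with $\psi(\sigma)=x$ and with $\psi(\tau)=y$ of $p$-power order. Then $\hat\psi^*\alpha=0$ if and only if $\hat\psi$ lifts to $E$. A lift maps inertia to a $p$-group, so it is tame. It therefore exists if and only if $t_\alpha(x,y,q)=1$.

(1) For non-archimedean $F$, pass to an extension of degree prime to $p$ over which the image of $\psi$ is a $p$-group, and apply this observation. The only other nontrivial case is $F=\R$, $p=2$. Let $y$ be the image of complex conjugation, and let $s\colon U\to E$ be a homomorphic section over $1\times U$. The obstruction to lifting is $(\tilde y\,s(-1))^2$, which is conjugate to $t_\alpha(1,y,-1)=1$.

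(2) The class descends to some $\alpha\in H^2(G\times\Gamma,\mu)$ which is trivial on $\Gamma$, where $\Gamma=\Gal(K'/K)$ and $K'$ is finite over $K(\mu_{p^\infty})$. The corresponding extension is $E=E_G\rtimes s(\Gamma)$, where $E_G$ is the preimage of $G$.

Define $t_\alpha(x,y,g)$ as before for $g\in\Gamma$ with $xyx^{-1}=y^{\chi(g)}$. It is locally constant in $g$. At almost all places, $K'/K$ is unramified and $\alpha$ evaluates to zero. The observation above shows that $t_\alpha(x,y,g)=1$ when $g$ is a Frobenius element at such a place. By Chebotarev's theorem $t_\alpha$ is identically $1$.

For $g\in\Delta=\ker(\Gamma\to U_K)$, the map $y\mapsto[s(g),\tilde y]$ is a homomorphism $G\to\mu$. On elements of $p$-power order it equals $t_\alpha(1,y,g)=1$, so it is trivial. Hence $s(\Delta)$ is normal in $E$, and $E/s(\Delta)$ defines the required element of $\B_p(G,U_K)$.
\end{proof}

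Fix an identification of $\mu$ with $\mu_{p^\infty}(\bar K)$, and use it at all places of $K$. The embeddings $\bar K\to\bar K_v$ play no role, since $U_K$ acts trivially on $H^2(G\times U_K,\mu)$. A family $(\psi_v\colon G_{K_v}\to G)_{v\mid p}$ is \emph{balanced} if $\sum_{v\mid p}c(\psi_v)$ vanishes on $\B_p(G,U_K)$. By reciprocity and Lemma~\ref{lem:brauer}(1), the family $(\phi_v)_{v\mid p}$ is balanced for every $\phi\colon G_K\to G$.

\begin{thm}\label{thm:crit}
Let $G$ be solvable or have the GN-property over $K$. Then $G$ is $K$-admissible if and only if, for each $p$ dividing $|G|$, either $G(p)$ has a Liedahl presentation over $K$, or there is a balanced family $(\psi_v)_{v\mid p}$ with at least two $p$-full members.
\end{thm}

\begin{proof}
Necessity follows from Theorem~\ref{thm:sch}, Lemma~\ref{lem:lied} and the preceding remark.

Conversely, if $G(p)$ has a Liedahl presentation, choose $p$-full homomorphisms at two places not dividing $|G|$, using different places for different $p$. For the other $p$ use the given families. At all remaining places take $\psi_v$ trivial. Under the GN-property we can now conclude by Theorem~\ref{thm:sch}.

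If $G$ is solvable, choose points $x_v\in X(K_v)$ giving the $\psi_v$. For each $p$ dividing $|G|$ the family $(\psi_v)_{v\mid p}$ is balanced, and for the other primes $\B_p(G,U_K)=0$. By Lemma~\ref{lem:brauer}, $(x_v)$ is orthogonal to the unramified Brauer group. Theorem~\ref{thm:BM} gives $\phi\colon G_K\to G$ with $\phi_v$ conjugate to $\psi_v$ at any prescribed finite set of places. Apply Theorem~\ref{thm:sch}.
\end{proof}

\begin{rem}
A balanced family for $G(p)$ is balanced for $G$. Hence a solvable group is $K$-admissible whenever all its Sylow subgroups are. Solvability is used only through Theorem~\ref{thm:BM}, whose conclusion is conjectured to hold for all finite groups.
\end{rem}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:meta}]
Assume Liedahl's condition over $M$. We verify the condition of Theorem~\ref{thm:crit} over $M$ for a given $p$. Members of a family that are not specified are trivial.

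Suppose first that $G(p)$ is metacyclic but has no Liedahl presentation over $M$. Then $p$ has two divisors in $M$. If $p=2$, then $M\cap\Q(\mu_{2^\infty})\neq\Q$, for otherwise every metacyclic presentation would be a Liedahl presentation. So all $2$-adic completions of $M$ have even degree. For any $p$, Lemma~\ref{lem:null}(2) now gives null epimorphisms onto $G(p)$ at two divisors of $p$, and these form a balanced family. This proves Corollary~\ref{cor:meta}.

Suppose next that $G(p)$ is not metacyclic. Take $\phi\colon G_K\to G$ as in Theorem~\ref{thm:sch}, $p$-full at $v_1\ne v_2$. Both places divide $p$, by Lemma~\ref{lem:lied}. For a place $w$ of $M$ above $v$, write $d_w=[M_w:K_v]$.

If $p\nmid d_w$ for at least two places $w$ above $\{v_1,v_2\}$, then $\phi|_{G_M}$ provides the required family. There cannot be exactly one such place, because $\sum_{w\mid v_1}d_w=[M:K]=\sum_{w\mid v_2}d_w$. So we may assume that $p\mid d_w$ for all $w$ above $v_1$ or $v_2$.

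If $p$ is odd, Corollary~\ref{cor:null}(i) or (ii) gives null $p$-full homomorphisms at a divisor of $v_1$ and at a divisor of $v_2$, and we are done.

Let $p=2$, so that $G(2)$ is normal. For $v\mid2$ put $S_v=\{w\mid v:4\nmid d_w\}$. As no completion is exceptional, $M_w\cap K_v(\mu_{2^\infty})=K_v$ for all $w\in S_v$. There are three cases.

\emph{Case 1: $S_{v_1}$ and $S_{v_2}$ are empty.} Use Corollary~\ref{cor:null}(i) as for odd $p$.

\emph{Case 2: some $S_{v_i}$ contains two places $w,w'$.} Lemma~\ref{lem:unit}, applied to $\phi_{v_i}$, gives $2$-full homomorphisms with $c(\psi_w)=-c(\psi_{w'})$. Here the freedom in $u$ absorbs the different identifications of roots of unity at $w$ and $w'$.

\emph{Case 3: some $S_{v_i}$, say $S_{v_1}$, is a single place $w_1$.} Then $4\nmid[M:K]$, so $S_v\neq\emptyset$ for every $v\mid2$.

We claim that $U_M=U_K$. If not, $M$ contains a quadratic extension $K'\subseteq K(\mu_{2^\infty})$ of $K$, and $[M:K']$ is odd. Since $w_1\in S_{v_1}$, the place $v_1$ splits in $K'$. Each of its two divisors in $K'$ then has a divisor $w$ in $M$ with $d_w$ odd, which contradicts $|S_{v_1}|=1$.

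For each $v\mid2$ choose one $w\in S_v$, and choose $\psi_w$ with $c(\psi_w)=c(\phi_v)$ by Lemma~\ref{lem:unit}. The family $(\phi_v)_{v\mid2}$ is balanced and $\B_2(G,U_M)=\B_2(G,U_K)$, so $(\psi_w)$ is balanced. Its members chosen above $v_1$ and $v_2$ are $2$-full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}(1)]
Only the last part of the preceding proof changes, namely where $p=2$ and all $d_w$ above $v_1,v_2$ are even. Compose $\phi$ with the projection onto $G(2)$. If each $v_i$ has a divisor with $d_w>2$, use Corollary~\ref{cor:null}(iii). Otherwise all divisors of, say, $v_1$ have $d_w=2$. If there are at least two of them, argue as in Case 2. If there is only one, then $[M:K]=2$, no completion is exceptional, and Case 3 applies.
\end{proof}

\subsection{Examples}
We now prove Theorem~\ref{thm:nil}(2). Fix an exceptional quadratic extension $m/k$, and put $n=[k:\Q_2]$. The number fields below exist by weak approximation and Krasner's lemma. In both constructions $2$ has exactly two divisors $w_1,w_2$ in $M$, and $G$ is a $2$-group of rank at least $3$. Thus $G$ satisfies Liedahl's condition over $M$. By Lemma~\ref{lem:lied}, $M$-admissibility would require a homomorphism $G_M\to G$ which is onto at both $w_1$ and $w_2$.

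Suppose first that $\sqrt{-1}\in m$. By Lemma~\ref{lem:neg} some finite quotient $G$ of $G_k(2)$ is not realizable over $m$, and we may enlarge it to have rank $n+2$. Let $K$ have exactly two $2$-adic completions, both equal to $k$, and let $M/K$ be quadratic with completion $m$ above each. Lemma~\ref{lem:unit} for the trivial extension $k/k$ gives a balanced pair of epimorphisms. So $G$ is $K$-admissible, and it is clearly not $M$-admissible.

From now on suppose $\sqrt{-1}\notin m$. The obstruction will be of Grunwald--Wang type; compare \cite{Dma}. We have $U_k=\{\pm1\}\times U^+$ with $U^+=1+2^s\Z_2$ and $s\ge2$. Let $\zeta$ be a primitive $2^s$-th root of unity, and put
\[
\eta=2+\zeta+\zeta^{-1}\in k,\qquad a=(1+\zeta)^{2^s}=-\eta^{2^{s-1}}.
\]
Then $m=k(\sqrt{\eta})$ or $m=k(\sqrt{-\eta})$.

By Labute \cite[Theorems 4, 8 and 9]{Lab}, $G_k(2)=\langle x_1,\dots,x_{n+2}\mid x_1^2R\rangle$, where
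\[
R=\begin{cases}x_2^{4}[x_2,x_3]\cdots[x_{n+1},x_{n+2}]&\text{if $n$ is odd (and then $s=2$),}\\
[x_1,x_2]\,x_3^{2^s}[x_3,x_4]\cdots[x_{n+1},x_{n+2}]&\text{if $n$ is even.}\end{cases}
\]
Write $(y,x)$ for $(x_2,x_3)$ in the first case and for $(x_3,x_4)$ in the second. Moreover $\chi_k(x)$ generates $U^+$, and $\chi_k$ is $\pm1$ on the other generators.

Let $\rec$ denote the local reciprocity map. In the abelianization, $\rec(-1)$ is the unique involution $x_1y^{2^{s-1}}$. The character of $k(\sqrt\eta)/k$ is the one dual to $x$, so reading the cup product off the relation gives $\rec(\eta)\equiv y$ modulo squares. Hence
\begin{equation}\label{eq:rec}
\rec(a)\equiv x_1\quad\text{modulo $2^s$-th powers.}
\end{equation}

\emph{The group.} Let $\Pi=\langle x_1,\dots,x_{n+2}\mid x_1^2,\ R\rangle$, a pro-$2$ quotient of $G_k(2)$. Define $\gamma\colon\Pi\to\Z/2^s$ by $\gamma(y)=1$ and $\gamma=0$ on the other generators. Killing all generators except $x$ and $y$ maps $\Pi$ onto
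\[
\Lambda=\langle x,y\mid x^4=y^{2^{s+1}}=1,\ x^{-1}yx=y^{1+2^s}\rangle,
\]
and $\gamma$ factors through $\Lambda$.

Suppose $g=y^ix^j\in\Lambda$ is conjugate to $g^q$, with $q\equiv3\pmod4$. Then $g^2$ is trivial in $\Lambda^{\mathrm{ab}}=\Z/2^s\times\Z/4$, so $i$ and $j$ are even and $g$ is central. Hence $g^2=1$, and $2^s\mid i$. Thus
\begin{equation}\label{eq:conj}
\gamma(g)=0\quad\text{whenever $g$ is conjugate to $g^q$ with $q\equiv3\!\!\pmod 4$.}
\end{equation}

Next we claim that every epimorphism $\psi\colon G_m\to\Pi$ satisfies
\begin{equation}\label{eq:forced}
\gamma\psi(\rec(-1))\ne0 .
\end{equation}
A class in $H^2(\Pi,\F_2)$ is determined by its values on the two relators. So $\psi^*\colon H^2(\Pi,\F_2)\to H^2(m,\F_2)=\F_2$ equals $b_1\mathrm{ev}_{x_1^2}+b_2\mathrm{ev}_R$ for some $b_1,b_2\in\F_2$. If $b_2=0$, the cup product has rank at most $1$ on the $(n+2)$-dimensional space $\psi^*H^1(\Pi,\F_2)$. This is impossible inside a nondegenerate space of dimension $2n+2$, so $b_2=1$.

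The obstruction to lifting $\gamma$ to $\Z/2^{s+1}$ has value $0$ on $x_1^2$ and value $1$ on $R$. Hence $\gamma\psi$ does not lift, and it must be nonzero on the torsion subgroup $\{1,\rec(-1)\}$ of $G_m(2)^{\mathrm{ab}}$. This proves the claim.

By compactness, \eqref{eq:forced} also holds for all epimorphisms onto a sufficiently large finite quotient $G$ of $\Pi$. Choose such a $G$ of rank $n+2$ which maps onto $\Lambda$. Then \eqref{eq:conj} holds in $G$.

\emph{The fields.} Let $k_2$ be the unramified extension of $\Q_2(\zeta)$ of degree $n+2$, so that $U_{k_2}=U^+$. Choose $K\supseteq\Q(\eta)$ with exactly two $2$-adic completions, $K_{v_1}=k$ and $K_{v_2}=k_2$. Then $U_K=U_k$. Let $M/K$ be quadratic, with $M_{w_1}=m$ and with $M_{w_2}/k_2$ the unramified quadratic extension. The latter is not exceptional.

\emph{$G$ is not $M$-admissible.} Let $\psi\colon G_M\to G$ be onto at $w_1$. Artin reciprocity gives $\sum_w\gamma\psi_w(\rec(a))=0$. We evaluate the terms.
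\begin{itemize}
\item If $\sqrt{-1}\in M_w$, in particular if $w=w_2$, then $\zeta\in M_w$. So $a$ is a $2^s$-th power, and the term vanishes.
\item If $w$ is real, then $\gamma\psi_w=0$ by \eqref{eq:conj}.
\item If $w$ has norm congruent to $3$ modulo $4$, then $\gamma\psi_w$ is unramified by \eqref{eq:conj}. Since $a$ is a unit at $w$, the term vanishes.
\item At $w_1$, the element $-a$ is a $2^s$-th power. So the term is nonzero by \eqref{eq:forced}.
\end{itemize}
This is a contradiction.

\emph{$G$ is $K$-admissible.} Let $\phi_1\colon G_k\to\Pi\to G$ be the natural epimorphism, and put $\B=\B_2(G,U_k)$. We first show that $c(\phi_1)$ kills every $\alpha\in\B$ which is trivial on $G\times U^+$.

By \eqref{eq:van}, such an $\alpha$ is a class in $H^2(G\times\{\pm1\},\mu_{2^s})$ that is trivial on both factors. It therefore comes from $H^1(\{\pm1\},\Hom(G,\mu_{2^s}))$. So $\alpha=\gamma'\cup\beta$, where $\gamma'\in\Hom(G,\Z/2^s)$ and $\beta$ is the cocycle $-1\mapsto\zeta^{-1}$. The pullback of $\beta$ to $G_K$ is the Kummer class of $a=(1+\zeta)^{2^s}$. Hence, by \eqref{eq:rec}, $c(\phi_1)(\alpha)$ vanishes exactly when $\gamma'(x_1)=0$.

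Now $x_1^2=1$ in $G$, so there is a homomorphism $G_\R\to G$ sending complex conjugation to $x_1$. Its class kills $\alpha$, by Lemma~\ref{lem:brauer}(1). Since $\beta$ generates $H^1(\R,\mu_{2^s})$, duality over $\R$ gives $\gamma'(x_1)=0$, as required.

It follows that, on $\B$, the map $-c(\phi_1)$ is restriction to $G\times U^+$ followed by some homomorphism $\lambda\colon H^2(G\times U^+,\mu)\to\Q/\Z$. Apply Proposition~\ref{prop:lift} over $k_2$, with $Q=G\times U^+$, $N=G$ and $\psi_0=\chi_{k_2}$. The hypotheses hold because $H^2(U^+,\mu)=0$, all chief factors are $\F_2$, and
\[
2h^1(Q,\F_2)=2n+6\le[k_2:\Q_2]+2 .
\]
We obtain an epimorphism $\phi_2\colon G_{k_2}\to G$ such that $(\phi_1,\phi_2)$ is balanced. By Theorem~\ref{thm:crit}, $G$ is $K$-admissible. This completes the proof of Theorem~\ref{thm:nil}. \qed

\begin{thebibliography}{99}

\bibitem{Dma} C.~Demarche, \emph{Groupe de Brauer non ramifi\'e d'espaces homog\`enes \`a stabilisateurs finis}, Math. Ann. \textbf{346} (2010), 949--968.

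\bibitem{Dem} J.~L.~Demeio, \emph{Solvable descent and the Grunwald problem for solvable groups}, preprint (2026), arXiv:2604.18099.

\bibitem{HW} Y.~Harpaz and O.~Wittenberg, \emph{Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse}, J. Amer. Math. Soc. \textbf{33} (2020), 775--805.

\bibitem{Lab} J.~P.~Labute, \emph{Classification of Demushkin groups}, Canad. J. Math. \textbf{19} (1967), 106--132.

\bibitem{Lid} S.~Liedahl, \emph{Presentations of metacyclic $p$-groups with applications to $K$-admissibility questions}, J. Algebra \textbf{169} (1994), 965--983.

\bibitem{LA} G.~Lucchini Arteche, \emph{The unramified Brauer group of homogeneous spaces with finite stabilizer}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5393--5408.

\bibitem{Nef} D.~Neftin, \emph{Tamely ramified subfields of division algebras}, J. Algebra \textbf{378} (2013), 184--195.

\bibitem{NV} D.~Neftin and U.~Vishne, \emph{Realizability and admissibility under extension of $p$-adic and number fields}, Doc. Math. \textbf{18} (2013), 359--382. Numbering as in arXiv:0911.3792.

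\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{SW} W.~Sawin and M.~M.~Wood, \emph{Finite quotients of $3$-manifold groups}, Invent. Math. \textbf{237} (2024), 349--440.

\bibitem{Sch} M.~Schacher, \emph{Subfields of division rings, I}, J. Algebra \textbf{9} (1968), 451--477.

\bibitem{Sin} D.~Singh, \emph{Admissible groups over number fields}, arXiv:2409.02333.

\bibitem{Son1} J.~Sonn, \emph{Epimorphisms of Demushkin groups}, Israel J. Math. \textbf{17} (1974), 176--190.

\bibitem{Son2} J.~Sonn, \emph{$\Q$-admissibility of solvable groups}, J. Algebra \textbf{84} (1983), 411--419.

\bibitem{Win} K.~Wingberg, \emph{Free quotients of Demu\v{s}kin groups with operators}, preprint, Heidelberg, 2004.

\bibitem{Zar} Yu.~G.~Zarhin, \emph{Noncommutative cohomology and Mumford groups}, Mat. Zametki \textbf{15} (1974), 415--419.

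\end{thebibliography}

\end{document}
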